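\documentclass[12pt,reqno,a4paper]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\om{\omega}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{An elementary proof of the iterated invariance principle for random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the quenched iterated weak invariance principle of Dragi\v cevi\'c and Hafouta for non-uniformly expanding random dynamical systems. A single $L^2$ estimate controls both the Birkhoff sums and the iterated sums, so we need no time reversal, no functional central limit theorem and no theorem on convergence of stochastic integrals. The proof also lowers the fourth moment assumption to a second moment assumption, which is optimal.
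\end{abstract}

\section{Introduction}

Birkhoff sums of a sufficiently chaotic dynamical system fluctuate like sums of independent random variables. They obey the central limit theorem (CLT), and after rescaling their paths converge to a Brownian motion. The latter statement is the weak invariance principle (WIP).

The iterated WIP describes the joint limit of the two processes
\[
\frac1{\sqrt n}\sum_{0\le j<[nt]}X_j \qquad\text{and}\qquad \frac1n\sum_{0\le i<j<[nt]}X_i\otimes X_j,
\]
where $(X_j)_{j\ge0}$ is a centered vector-valued sequence. Its importance comes from homogenization of fast-slow systems, where the limit of the second process determines the correction to the drift in the limiting stochastic differential equation. For deterministic systems it was established by Kelly and Melbourne~\cite{KM}. We refer to \cite{FV,GM,KKM} for extensions and to \cite{FK} for almost sure approximations.

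In a random dynamical system, the map applied at each step is selected by an ergodic environment $\om$. A quenched limit theorem holds for almost every fixed $\om$, and then $(X_j)_{j\ge0}$ is not stationary. Dragi\v cevi\'c and Hafouta~\cite[Theorem 3]{DH} proved the quenched iterated WIP for a wide class of non-uniformly expanding systems of this kind.

Their proof, modeled on~\cite{KM}, first replaces $X_j$ by a reverse martingale difference, with the help of the law of the iterated logarithm from~\cite{Kifer}. It then passes to a natural extension and reverses time, applies a martingale functional CLT~\cite{Brown} and the Kurtz--Protter theorem on convergence of stochastic integrals~\cite{KP}, and reverses time again. Finally, the law of the reversed limit has to be identified. For deterministic systems, Galton and Melbourne~\cite[Section 2.3]{GM} give a leaner version of this scheme (see also~\cite{KKM}). It avoids the natural extension, but retains the functional CLT, the Kurtz--Protter theorem, both reversals and the identification of the limit. Reversal is especially awkward in the quenched setting, because the reversed process starts from a fiber that moves with $n$.

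The purpose of this paper is to prove the theorem of~\cite{DH} without any of these steps (Theorem~\ref{main}). We cut time into blocks of length about $n\delta$ and add up those products of two martingale differences whose indices lie in the same block. Grouped by the \emph{smaller} index, these products again form a reverse martingale difference sequence, so Doob's inequality shows that their partial sums are of order $n\sqrt\delta$. This one bound serves twice. It says that the iterated sum is close to a Riemann sum for the usual forward It\^o integral. After taking the trace, it also says that the ordinary sum oscillates little within each block. Hence both processes are uniformly close to a continuous function of finitely many block sums, and a finite-dimensional CLT, which we prove in a few lines, finishes the argument. Besides Birkhoff's theorem and Doob's inequality, we use only the It\^o isometry and basic facts about weak convergence. Second moments suffice throughout, whereas \cite{DH} assumes fourth moments.

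Several ingredients are borrowed. The martingale decomposition is due to Gordin~\cite{Gordin}, and we use its random form from \cite{DFGTV,DH}. The summation by parts in the proof of Theorem~\ref{main} is that of \cite[Theorem 3.1]{KM}, and the expressions for the coefficients in Lemma~\ref{coeff} appear in \cite{GM,KKM}. Lemma~\ref{clt} uses McLeish's product~\cite{McL}. Approximation by Riemann sums is the classical approach to convergence of stochastic integrals for forward martingales \cite{CW,KP}, and grouping by the smaller index is used for moment bounds in \cite[Section 2.2]{KKM}. Our contribution is their combination in Lemma~\ref{key}, which makes reversal and a separate tightness argument unnecessary.

\section{Preliminaries}\label{prelim}

We work in the setting of~\cite{DH}. Let $\sigma$ be an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\mathcal F,\mathbb P)$, and let $M$ be a metric space with Borel $\sigma$-algebra $\mathcal B$. We are given maps $T_\om\colon M\to M$ and probability measures $\mu_\om$ on $M$ with $(T_\om)_*\mu_\om=\mu_{\sigma\om}$. The skew product $\tau(\om,x)=(\sigma\om,T_\om x)$ preserves the measure $d\mu=d\mu_\om(x)\,d\mathbb P(\om)$, and $\mu$ is assumed to be ergodic.

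The transfer operator $L_\om$ is defined by
\begin{equation}\label{dual}
\int_M f\,(h\circ T_\om)\,d\mu_\om=\int_M (L_\om f)\,h\,d\mu_{\sigma\om}
\end{equation}
for bounded measurable $f$ and $h$. Put $T_\om^{(n)}=T_{\sigma^{n-1}\om}\circ\dots\circ T_\om$ and $L_\om^{(n)}=L_{\sigma^{n-1}\om}\circ\dots\circ L_\om$, both being the identity for $n=0$. Let $\mathcal H$ be a Banach space of real functions on $M$ with $\|\varphi\|_{L^\infty(\mu_\om)}\le\|\varphi\|_{\mathcal H}$. We suppose that there are positive random variables $K$ and $A_n$, and an exponent $q_0$, such that
\begin{equation}\label{decay}
\Big\|L_\om^{(n)}\varphi-\int_M\varphi\,d\mu_\om\Big\|_{L^\infty(\mu_{\sigma^n\om})}\le K(\om)A_n(\om)\|\varphi\|_{\mathcal H},
\qquad
\sum_{n=1}^\infty\|A_n\|_{L^{q_0}(\mathbb P)}<\infty,
\end{equation}
for all $\varphi\in\mathcal H$ and $n\ge1$. Statements about $\om$ are understood to hold on a $\sigma$-invariant set of full measure. As in~\cite{DH}, all objects depend measurably on $\om$, and functions on the fibers are taken jointly measurable in $(\om,x)$. We write $f_\om=f(\om,\cdot)$.

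On vector-valued functions $L_\om$ acts coordinatewise, and $\|\cdot\|_{\mathcal H}$ is the largest norm of a coordinate. For $a,b\in\R^e$ let $a\otimes b=(a^\beta b^\gamma)_{\beta,\gamma}\in\R^{e\times e}$. Transposition is denoted by $*$ and the Euclidean norm of a vector or matrix by $|\cdot|$. Thus $|a\otimes b|=|a||b|$, $\tr(a\otimes b)=a\cdot b$ and $|\tr A|\le\sqrt e\,|A|$.

\begin{lemma}\label{cesaro}
Let $(y_j)_{j\ge0}$ be a sequence in a normed space with $\frac1n\sum_{j<n}y_j\to y$. Then for every $T>0$,
\[
\sup_{0\le t\le T}\Big|\frac1n\sum_{j<[nt]}y_j-ty\Big|\to0\qquad\text{and}\qquad \frac1n\max_{j\le nT}|y_j|\to0 .
\]
\end{lemma}

\begin{proof}
For each $\epsilon>0$ there is $C_\epsilon$ such that $|\sum_{j<k}y_j-ky|\le\epsilon k+C_\epsilon$ for all $k$. Both claims follow.
\end{proof}

\section{Martingale decomposition}

Let $v\colon\Omega\times M\to\R^e$ be measurable, with coordinates of $v_\om$ in $\mathcal H$. We assume that
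\begin{equation}\label{hyp}
\int_M v_\om\,d\mu_\om=0,\qquad \|v_\om\|_{\mathcal H}\in L^p(\mathbb P),\qquad K\in L^r(\mathbb P),\qquad \frac1p+\frac1r+\frac1{q_0}\le\frac12,
\end{equation}
where $p,r,q_0\in(0,\infty]$. Define
\[
u_n(\om,\cdot)=L_{\sigma^{-n}\om}^{(n)}v_{\sigma^{-n}\om}\quad(n\ge0),\qquad \chi=\sum_{n=1}^\infty u_n,\qquad m=v+\chi-\chi\circ\tau .
\]

\begin{lemma}\label{decomp}
There is $c\in L^2(\mathbb P)$ such that $\sum_{n\ge0}|u_n|$, $|v|$, $|\chi|$ and $|m|$ are at most $c(\om)$, $\mu$-a.e. Moreover, for every bounded measurable $h\colon M\to\R$,
\begin{equation}\label{orth}
\int_M m_\om\,(h\circ T_\om)\,d\mu_\om=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $a(\om)=\sqrt e\,\|v_\om\|_{\mathcal H}$ and $b=a+\sum_{n\ge1}(KA_na)\circ\sigma^{-n}$. By \eqref{decay} and \eqref{hyp} we have $\sum_{n\ge0}|u_n|\le b(\om)$, and by H\"older's inequality
\[
\|b\|_{L^2}\le\|a\|_{L^p}\Big(1+\|K\|_{L^r}\sum_{n\ge1}\|A_n\|_{L^{q_0}}\Big)<\infty .
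\]
So we can take $c=b+b\circ\sigma$. Next, $L_\om(u_n(\om,\cdot))=u_{n+1}(\sigma\om,\cdot)$. Applying \eqref{dual} and summing over $n\ge0$ gives
\[
\int_M(v_\om+\chi_\om)(h\circ T_\om)\,d\mu_\om=\int_M\chi_{\sigma\om}\,h\,d\mu_{\sigma\om}=\int_M(\chi_{\sigma\om}\circ T_\om)(h\circ T_\om)\,d\mu_\om,
\]
which is \eqref{orth}.
\end{proof}

The coefficients of the limit process are
\begin{equation}\label{SE}
E=\sum_{n=1}^\infty G_n\quad\text{and}\quad \Sigma=G_0+E+E^*,\qquad\text{where}\quad G_n=\int v\otimes(v\circ\tau^n)\,d\mu .
\end{equation}

\begin{lemma}\label{coeff}
The series defining $E$ converges absolutely. With $g=\chi\otimes v-m\otimes(\chi\circ\tau)$, we have
\[
E=\int g\,d\mu\qquad\text{and}\qquad\Sigma=\int m\otimes m\,d\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{dual} and the invariance of $\mathbb P$, $G_n=\int u_n\otimes v\,d\mu$. Hence $\sum_n|G_n|\le\int c^2\,d\mathbb P$ and $E=\int\chi\otimes v\,d\mu$. By \eqref{orth}, $\int m\otimes(\chi\circ\tau)\,d\mu=0$, which gives the first formula. Now integrate the tensor square of each side of $v+\chi=m+\chi\circ\tau$. We get
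\[
G_0+E+E^*+\int\chi\otimes\chi\,d\mu=\int m\otimes m\,d\mu+\int\chi\otimes\chi\,d\mu,
\]
which gives the second.
\end{proof}

\section{Iterated weak invariance principle}

On $\Omega\times M$ consider the processes
\[
W_n(t)=\frac1{\sqrt n}\sum_{0\le j<[nt]}v\circ\tau^j,\qquad
\mathbb W_n(t)=\frac1n\sum_{0\le i<j<[nt]}(v\circ\tau^i)\otimes(v\circ\tau^j).
\]
Fixing $\om$, we obtain processes $W_{\om,n}$ and $\mathbb W_{\om,n}$ on $(M,\mu_\om)$. We study their joint convergence in the Skorokhod space $D=D([0,\infty),\R^e\times\R^{e\times e})$.

\subsection{Two standard facts}

Write $\|z\|_T=\sup_{0\le t<T}|z(t)|$. The usual metric on $D$ satisfies $\dist(z,z')\le\|z-z'\|_T+\exp(-T)$ for every $T$ (see \cite[Section 3.5]{EK}). Therefore \cite[Theorem 3.2]{Bil} takes the following form. If random elements of $D$ satisfy $Z_n^\delta\to_w Z^\delta$ as $n\to\infty$ for each $\delta$, if $Z^\delta\to_w Z$ as $\delta\to0$ along a sequence, and if
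\begin{equation}\label{approx}
\lim_{\delta\to0}\limsup_{n\to\infty}\E\|Z_n-Z_n^\delta\|_T=0\quad\text{for all $T\in\N$,}
\end{equation}
then $Z_n\to_w Z$.

Let $\mathcal T_0\supset\mathcal T_1\supset\cdots$ be $\sigma$-algebras. We call $(Y_j)_{j\ge0}$ a \emph{reverse martingale difference sequence} if $Y_j$ is $\mathcal T_j$-measurable and $\E[Y_j\,|\,\mathcal T_{j+1}]=0$. If the $Y_j$ are square integrable, with values in a Euclidean space, then they are orthogonal and
\begin{equation}\label{doob}
\E\max_{k\le N}\Big|\sum_{j<k}Y_j\Big|^2\le4\,\E\max_{k\le N}\Big|\sum_{k\le j<N}Y_j\Big|^2\le16\sum_{j<N}\E|Y_j|^2 .
\end{equation}
The second step is Doob's inequality.

\subsection{Iterated weak invariance principle for reverse martingales}\label{mart}

In this subsection $(m_j)_{j\ge0}$ is any $\R^e$-valued reverse martingale difference sequence for which there are constants $c_j$ and $C$, and a constant matrix $\Sigma$, such that
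\begin{equation}\label{mhyp}
|m_j|\le c_j,\qquad \frac1n\sum_{j<n}c_j^2\to C,\qquad \frac1n\sum_{j<n}m_j\otimes m_j\to\Sigma\quad\text{a.s.}
\end{equation}
Let $W$ be a (possibly degenerate) Brownian motion with $\Cov(W(1))=\Sigma$. Set
\[
M_k=\sum_{j<k}m_j,\qquad \mathbb M_k=\sum_{j<k}M_j\otimes m_j,\qquad B_n(t)=\frac{M_{[nt]}}{\sqrt n},\qquad \mathbb B_n(t)=\frac{\mathbb M_{[nt]}}n .
\]

Take $T\in\N$ and $\delta\in\{1,\frac12,\frac13,\dots\}$, and put $J=T/\delta$. The points $n_l=[nl\delta]$ divide $\{0,\dots,nT-1\}$ into the blocks $I_l=\{j:n_{l-1}\le j<n_l\}$, $1\le l\le J$. By \eqref{mhyp} and Lemma~\ref{cesaro}, as $n\to\infty$,
\begin{equation}\label{blocks}
\Gamma_l:=\frac1n\sum_{j\in I_l}c_j^2\to C\delta,\qquad \eta_n:=\frac1{\sqrt n}\max_{j\le nT}c_j\to0 .
\end{equation}
Together with \eqref{doob}, this gives
\begin{equation}\label{Bmax}
\limsup_{n\to\infty}\E\|B_n\|_T^2\le16\,CT.
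\end{equation}

\begin{lemma}\label{clt}
As $n\to\infty$, $(B_n(l\delta))_{l\le J}$ converges in distribution to $(W(l\delta))_{l\le J}$.
\end{lemma}

\begin{proof}
Fix $\theta_1,\dots,\theta_J\in\R^e$ and put $\xi_j=n^{-1/2}\,\theta_l\cdot m_j$ for $j\in I_l$. By \eqref{mhyp} and \eqref{blocks}, $\max_{j<nT}|\xi_j|\to0$, while $\sum_{j<nT}\xi_j^2$ is bounded by a constant and converges a.s.\ to $V=\delta\sum_l\theta_l\cdot\Sigma\theta_l$. Let
\[
\Pi_n=\prod_{j<nT}(1+\mathrm i\xi_j).
\]
Conditioning successively on $\mathcal T_1,\mathcal T_2,\dots$ shows that $\E\Pi_n=1$. Also $|\Pi_n|\le\exp(\frac12\sum\xi_j^2)$ is bounded. Since $1+\mathrm ix=\exp(\mathrm ix+x^2/2+O(|x|^3))$ as $x\to0$, we have
\[
\Pi_n-\exp\Big(\frac V2+\mathrm i\sum_{j<nT}\xi_j\Big)\to0\quad\text{a.s.}
\]
By bounded convergence, $\E\exp(\mathrm i\sum\xi_j)\to\exp(-V/2)$. In other words, the joint characteristic function of the increments $B_n(l\delta)-B_n((l-1)\delta)$ converges to that of the increments of $W$.
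\end{proof}

For a path $w\colon[0,\infty)\to\R^e$, define the step function $\Phi_\delta(w)\in D$ by
\[
\Phi_\delta(w)(t)=\Big(w(l\delta),\ \sum_{a=0}^{l-1}w(a\delta)\otimes\big(w((a+1)\delta)-w(a\delta)\big)\Big),\qquad (l-1)\delta\le t<l\delta,\quad l\ge1 .
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{key}
For every $T\in\N$,
\[
\limsup_{n\to\infty}\E\big\|(B_n,\mathbb B_n)-\Phi_\delta(B_n)\big\|_T=O(\delta^{1/4})\quad\text{as $\delta\to0$.}
\]
\end{lemma}

\begin{proof}
Set
\[
Y_j=m_j\otimes\sum_{j<i<n_l}m_i\quad(j\in I_l),\qquad R_k=\sum_{j<k}Y_j,\qquad \rho=\frac1n\max_{k\le nT}|R_k| .
\]
The second factor of $Y_j$ is bounded and $\mathcal T_{j+1}$-measurable, so $(Y_j)$ is a reverse martingale difference sequence. By orthogonality of the $m_i$, we have $\E|Y_j|^2\le c_j^2\,n\Gamma_l$ for $j\in I_l$. Hence \eqref{doob} and \eqref{blocks} yield
\begin{equation}\label{rho}
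\E\rho^2\le16\sum_{l=1}^J\Gamma_l^2\to16\,C^2T\delta .
\end{equation}

For $n_{l-1}\le k\le n_l$ we have $R_{n_l}-R_k=\sum_{k\le j<i<n_l}m_j\otimes m_i$, and therefore
\begin{align}
|M_{n_l}-M_k|^2&=\sum_{k\le j<n_l}|m_j|^2+2\tr(R_{n_l}-R_k),\label{first}\\
\mathbb M_{n_l}-\mathbb M_k&=M_k\otimes(M_{n_l}-M_k)+R_{n_l}-R_k.\label{second}
\end{align}
Let $\Delta$ be the maximum of $n^{-1/2}|M_{n_l}-M_k|$ over $1\le l\le J$ and $n_{l-1}\le k\le n_l$. By \eqref{first}, $\Delta^2\le\max_l\Gamma_l+4\sqrt e\,\rho$. Thus \eqref{blocks} and \eqref{rho} give
\begin{equation}\label{osc}
\limsup_{n\to\infty}\E\Delta^2=O(\sqrt\delta).
\end{equation}
Adding \eqref{second} over the first $l$ complete blocks, and then subtracting \eqref{second} itself, we obtain
\[
\mathbb M_k=\sum_{a=0}^{l-1}M_{n_a}\otimes(M_{n_{a+1}}-M_{n_a})+R_k-M_k\otimes(M_{n_l}-M_k).
\]
If $(l-1)\delta\le t<l\delta$, then $k=[nt]$ satisfies $n_{l-1}\le k\le n_l$. Consequently,
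\[
\big\|(B_n,\mathbb B_n)-\Phi_\delta(B_n)\big\|_T\le\Delta+\rho+\|B_n\|_T\,\Delta .
\]
The lemma follows from \eqref{Bmax}, \eqref{rho}, \eqref{osc} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{martWIP}
Under \eqref{mhyp}, $(B_n,\mathbb B_n)\to_w Z$ in $D$, where $Z(t)=\big(W(t),\int_0^tW\otimes dW\big)$ and the integral is an It\^o integral.
\end{proposition}

\begin{proof}
We apply the criterion \eqref{approx} with $Z_n=(B_n,\mathbb B_n)$, $Z_n^\delta=\Phi_\delta(B_n)$ and $Z^\delta=\Phi_\delta(W)$. The estimate \eqref{approx} itself is Lemma~\ref{key}. The path $\Phi_\delta(w)$ is a continuous function of the sequence $(w(l\delta))_{l\ge0}$ in the product topology. Since $T$ is arbitrary in Lemma~\ref{clt}, it follows that $Z_n^\delta\to_wZ^\delta$.

Finally, for $(l-1)\delta\le t<l\delta$ we have $Z^\delta(t)=Z(l\delta)-(0,N_\delta(l\delta))$, where
\[
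N_\delta(t)=\int_0^t\big(W(u)-W(\delta[u/\delta])\big)\otimes dW(u).
\]
By Doob's inequality and the It\^o isometry, $\E\sup_{t\le T}|N_\delta(t)|^2\le4(\tr\Sigma)^2\,T\delta$. As $Z$ has continuous paths, $\|Z^\delta-Z\|_T\to0$ in probability for every $T$, and so $Z^\delta\to_wZ$.
\end{proof}

\subsection{Iterated weak invariance principle for random dynamics}

It remains to account for the coboundary, which produces the drift $E$.

\begin{theorem}\label{main}
In the setting of Section~\ref{prelim}, let $v$ satisfy \eqref{hyp}, and let $\Sigma$ and $E$ be given by \eqref{SE}. Then for $\mathbb P$-a.e.\ $\om\in\Omega$, with respect to $\mu_\om$,
\[
(W_{\om,n},\mathbb W_{\om,n})\to_w(W,\mathbb W)\quad\text{in $D([0,\infty),\R^e\times\R^{e\times e})$,}
\]
where:
\begin{enumerate}
\item[(i)] $W$ is a Brownian motion in $\R^e$ with $\Cov(W(1))=\Sigma=\lim_{n\to\infty}\Cov_\mu(W_n(1))$;
\item[(ii)] $\mathbb W(t)=\int_0^tW\otimes dW+tE$, and $E=\lim_{n\to\infty}\E_\mu(\mathbb W_n(1))$.
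\end{enumerate}
\end{theorem}

\begin{proof}
By invariance of $\mu$,
\[
\E_\mu(\mathbb W_n(1))=\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)G_k,\qquad
\Cov_\mu(W_n(1))=G_0+\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)(G_k+G_k^*).
\]
Since $\sum_k|G_k|<\infty$, these converge to $E$ and $\Sigma$ respectively.

For fixed $\om$ and a function $f$ on $\Omega\times M$, write $f_j=(f\circ\tau^j)(\om,\cdot)$, regarded as a random variable on $(M,\mu_\om)$. Put $c_j=c(\sigma^j\om)$ and $\mathcal T_j=(T_\om^{(j)})^{-1}\mathcal B$. By equivariance and \eqref{orth},
\[
\int_M m_j\,(h\circ T_\om^{(j+1)})\,d\mu_\om=\int_M m_{\sigma^j\om}\,(h\circ T_{\sigma^j\om})\,d\mu_{\sigma^j\om}=0
\]
for all bounded measurable $h$. So $(m_j)$ is a reverse martingale difference sequence. Lemma~\ref{decomp} gives $|m_j|,|\chi_j|\le c_j$. Apply Birkhoff's theorem to $c^2$ under $\sigma$, and to $m\otimes m$ and $g$ under $\tau$. In view of Lemma~\ref{coeff}, for $\mathbb P$-a.e.\ $\om$ the conditions \eqref{mhyp} hold, and
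\begin{equation}\label{drift}
\frac1n\sum_{j<n}g_j\to E\quad\text{$\mu_\om$-a.e.}
\end{equation}
Fix such an $\om$. In the notation of Subsection~\ref{mart}, Proposition~\ref{martWIP} gives $(B_n,\mathbb B_n)\to_wZ$. Adding a fixed continuous path is a continuous operation on $D$, so the processes $t\mapsto(B_n(t),\mathbb B_n(t)+tE)$ converge weakly to $(W,\mathbb W)$. It suffices to show that they differ from $(W_{\om,n},\mathbb W_{\om,n})$ by terms tending to zero in probability, uniformly on each $[0,T)$.

Let $S_k=\sum_{j<k}v_j$. As $v_j=m_j+\chi_{j+1}-\chi_j$, we have $S_k=M_k+\chi_k-\chi_0$. Hence
\[
\|W_{\om,n}-B_n\|_T\le2\eta_n\to0
\]
by \eqref{blocks}. The same two relations give
\[
S_j\otimes v_j=M_j\otimes m_j+g_j+\big(M_{j+1}\otimes\chi_{j+1}-M_j\otimes\chi_j\big)-\chi_0\otimes v_j .
\]
Summing over $j<k$, we find
\[
\sum_{0\le i<j<k}v_i\otimes v_j=\mathbb M_k+\sum_{j<k}g_j+M_k\otimes\chi_k-\chi_0\otimes S_k .
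\]
Therefore, for $0\le t<T$,
\[
\big|\mathbb W_{\om,n}(t)-\mathbb B_n(t)-tE\big|\le\Big|\frac1n\sum_{j<[nt]}g_j-tE\Big|+2\eta_n\big(\|B_n\|_T+\eta_n\big).
\]
The first term on the right tends to zero uniformly in $t<T$, $\mu_\om$-a.e., by \eqref{drift} and Lemma~\ref{cesaro}. The second tends to zero in $L^2(\mu_\om)$ by \eqref{blocks} and \eqref{Bmax}.
\end{proof}

\begin{remark}
In \cite[Theorem 3]{DH} it is assumed that $\frac1p+\frac1r+\frac1{q_0}=\frac1s$ with $s\ge4$, that $q_0\ge4$ and $r\ge\frac{2q_0}{q_0-2}$, and that $v$ has a martingale decomposition. Theorem~\ref{main} reaches the same conclusion assuming only $s\ge2$, and so it contains that result.
\end{remark}

\section{Examples}

\subsection{Uniform decay of correlations}

Suppose that $K$ is constant and $A_n=\lambda^n$ with $0<\lambda<1$, as for the maps listed in \cite[Section 6.1]{DH}. We may take $r=q_0=\infty$, so Theorem~\ref{main} covers every fiberwise centered observable with $\|v_\om\|_{\mathcal H}\in L^2(\mathbb P)$.

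The exponent $2$ cannot be lowered. Let $\sigma$ be the shift on i.i.d.\ real sequences $(\om_j)_{j\in\Z}$, where $\om_0$ belongs to $L^p$ for all $p<2$ but not to $L^2$. For every $\om$, let $T_\om$ be the doubling map on $[0,1)$ and $\mu_\om$ the Lebesgue measure. Let $\mathcal H$ be the space of functions of bounded variation, normed by the supremum plus the variation. Then $\mu$ is ergodic, and \eqref{decay} holds with $K=1$ and $A_n=2^{-n}$. Take
\[
v_\om=\om_0\big(\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}\big).
\]
Under $\mu_\om$, the variable $W_{\om,n}(1)$ is a weighted sum of independent symmetric signs. Its variance $s_n^2=\frac1n\sum_{j<n}\om_j^2$ tends to infinity for a.e.\ $\om$, and its fourth moment is at most $3s_n^4$. The Paley--Zygmund inequality gives $\mu_\om(W_{\om,n}(1)^2\ge s_n^2/2)\ge\frac1{12}$, so $W_{\om,n}$ is not tight. Thus the constant $\frac12$ in \eqref{hyp} is optimal.

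\subsection{Non-uniform decay of correlations}

Suppose that $\mu$ is ergodic and that \eqref{decay} holds with $A_n=n^{-\kappa}$, $\kappa>1$, and $K\in L^r(\mathbb P)$. Non-uniformly expanding maps with such a decay rate are described in \cite[Section 6.2]{DH}. Here $q_0=\infty$, so the iterated WIP holds whenever $\frac1p+\frac1r\le\frac12$. In particular, if $\|v_\om\|_{\mathcal H}$ is bounded, it is enough that $K\in L^2(\mathbb P)$, whereas \cite[Theorem 3]{DH} requires $K\in L^4(\mathbb P)$.

\end{document}
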